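# A short proof of the Danchin–Mucha–Tolksdorf theorem on viscous pressureless gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danchin, Mucha and Tolksdorf proved global existence and uniqueness for two-dimensional viscous pressureless gases with large velocity, large bulk viscosity, and a merely bounded density close to a constant. We give a short proof. Two interpolation inequalities make the convection term sublinear in the norm being estimated. One application of the Schauder–Tychonoff theorem then gives the solution for all times. No subdivision of time, local existence theorem, smoothing of the data or continuation argument is needed. The proof lowers the viscosity threshold, removes the smallness of the potential part of the velocity, and also gives their three-dimensional theorem.

## 1. Results

On $\mathbb R_+\times\mathbb R^d$, where $\mathbb R_+=[0,\infty)$ and $d=2,3$, consider

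$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)=Lu,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).\tag{1}$$

Here $L=\Delta+(\nu-1)\nabla\operatorname{div}=\Delta\mathcal P+\nu\Delta\mathcal Q$, where $\nu\ge1$ and $\mathcal P,\mathcal Q$ are the Helmholtz projectors. As in the proofs of [DMT], the shear viscosity $\mu$ is normalized to $1$. The general case follows by considering $(\rho,u/\mu)(t/\mu,x)$, which replaces $(u_0,\nu)$ by $(u_0/\mu,\nu/\mu)$.

**Notation.** Constants in $\lesssim$ do not depend on $\nu$ or on the data. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^d)$, and $L^r_{t,x}$ for $L^r(\mathbb R_+\times\mathbb R^d)$. For $1<r<\infty$, the norm of the Lorentz space $L^{r,1}(\mathbb R_+;L^r)$ is

$$[f]_r=\int_0^\infty t^{1/r-1}h^*(t)\,dt,$$

where $h^*$ is the decreasing rearrangement of $h(t)=\|f(t)\|_r$. Put

$$W_r(z)=[z_t]_r+[\nabla^2z]_r+\nu[\nabla\operatorname{div}z]_r,\qquad 
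\|a\|_{B_r}=\|\mathcal Pa\|_{\dot B^{2-2/r}_{r,1}}+\nu^{1-1/r}\|\mathcal Qa\|_{\dot B^{2-2/r}_{r,1}}.$$

Fix the conjugate exponents $(p,q)=(4/3,4)$ if $d=2$, and $(p,q)=(10/7,10/3)$ if $d=3$. The Besov embedding gives $\|a\|_2\lesssim\|a\|_{B_p}$.

A *solution* is a distributional solution of (1) such that

$$\rho\in L^\infty_{loc}(\mathbb R_+;L^\infty),\quad u\in L^\infty(\mathbb R_+;L^2),\quad W_p(u)<\infty,\quad \nabla u\in L^1_{loc}(\mathbb R_+;L^\infty).$$

By Lemma 3 below, every solution has finite energy: $u\in C_b(\mathbb R_+;L^2)$ and $\nabla u\in L^2_{t,x}$.

**Theorem 1** ($d=2$). *There are absolute constants $c,C>0$ with the following property. Let $\|\rho_0-1\|_\infty\le c$ and $u_0\in\dot B^{1/2}_{4/3,1}$. Put $E=\|u_0\|_2$ and $N=\|u_0\|_{B_{4/3}}$. If*

$$\nu\ge\max\{1,\;CNe^{CE^4}\},\tag{2}$$

*then (1) has exactly one solution. Its density is weak-star continuous in $L^\infty$, with $\|\rho-1\|_{L^\infty_{t,x}}<2c$. Moreover $u\in C_b(\mathbb R_+;B_{4/3})$, and*

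$$\sup_t\|u\|_{B_{4/3}}+W_{4/3}(u)\le C(N+E^{5/2}),\tag{3}$$

$$\sup_t\|tu\|_{B_4}+W_4(tu)+\int_0^\infty\|\nabla u\|_\infty\,dt\le CNe^{CE^4}.\tag{4}$$

This contains the main theorem, Theorem 3.1, of [DMT]. That theorem assumes, for some $M\ge1$ and a large constant $C'$,

$$C'Ne^{C'E^2}\le M,\qquad \nu\ge C'M^{1/2}e^{C'M^4},$$

and bounds the weighted norms in (4) by $e^{C'M^4}$. Since $E\lesssim N$, the first assumption gives $E\le M$ and $CN\le M$. Hence $CNe^{CE^4}\le e^{(C+1)M^4}$, which gives both (2) and their weighted bound. The right side of (3) is $\lesssim Ne^{E^2}$, which gives the bound proved in [DMT, §4, Step 2]. Their printed statement has $C\|u_0\|_{\dot B^{1/2}_{4/3,1}}$ in place of this last bound. That is a slip, as the remark at the end of §5 shows.

The assumptions of [DMT] force $\|\mathcal Qu_0\|_{\dot B^{1/2}_{4/3,1}}\lesssim(\nu^{-1}\log\nu)^{1/4}$. In contrast, *every* $u_0\in\dot B^{1/2}_{4/3,1}$ satisfies (2) for large $\nu$, because $N=O(\nu^{1/4})$.

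**Theorem 2** ($d=3$, $\nu=1$). *There are absolute constants $c,C>0$ with the following property. Let $\|\rho_0-1\|_\infty\le c$, $u_0\in B_{10/7}\cap B_{5/2}$, and*

$$\varepsilon:=\|u_0\|_{B_{10/7}}^{2/3}\|u_0\|_{B_{5/2}}^{1/3}\le c/C.$$

*Then (1) has exactly one solution. Its density is as in Theorem 1, $u\in C_b(\mathbb R_+;B_{10/7}\cap B_{5/2})$, $tu\in C_b(\mathbb R_+;B_{10/3})$, and*

$$\sup_t\|u\|_{B_r}+W_r(u)\le C\|u_0\|_{B_r}\qquad(r=10/7,\ 5/2),$$

$$\sup_t\|tu\|_{B_{10/3}}+W_{10/3}(tu)\le C\|u_0\|_{B_{10/7}},\qquad\int_0^\infty\|\nabla u\|_\infty\,dt\le C\varepsilon .$$

This is [DMT, Theorem 3.2]. The factor $1/C$ can be absorbed in the choice of equivalent Besov norms.

All comparisons are made at $\mu=1$, since some powers of $\mu$ printed in [DMT] do not match the rescaling. In both dimensions, their uniqueness proof compares solutions with $\nabla u\in L^1(L^\infty)$ and $\sqrt t\,\nabla u\in L^2(L^\infty)$. We read their uniqueness statements in that sense. Our class of solutions contains theirs.

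### Previous work and what is new

We know of no proof of the large-data theorem other than the original one. Danchin and Wang [DW] adapted it to incompressible flows, keeping its subdivision of time and its approximation scheme. Later results on (1) allow large density variations, which we do not, but they need a smallness condition on the velocity. See Danchin [D] for small velocity in $L^{2,1}(\mathbb R^2)$, Xu [X] for densities in multiplier spaces, and Wang–Wu–Xu [WWX] and Xu–Zhong [XZ] in dimension three.

Our proof differs from that of [DMT] as follows.

| Task | In [DMT] | Here |
|---|---|---|
| Bound on $u$ | Subdivision of time by dissipated energy, then induction | Inequality (11) |
| Bound on $tu$ | A second subdivision by Lorentz norm, a count of the intervals, a second induction | Inequality (12) and the classical $H^1$ estimate |
| Existence | Smoothed data, the local theory of [DFP], a bootstrap on $\rho$, estimates in a further space, continuation, a limit, recovery of the Lorentz regularity | A linear problem and one fixed point |
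| Dimension three | An energy estimate and four nonlinear estimates | One rescaling and a Neumann series |

The new point is that (11) and (12) make the estimates for the linearized problem *triangular* (Proposition 5). An invariant convex set can then be written down for large data and on the whole time axis.

Several ideas are borrowed. The function spaces, the interpolation of maximal regularity, and the use of $tu$ to bound $\nabla u$ come from [DMT]. The uniqueness proof is a condensed form of the Lagrangian argument of [DFP, DMT]. Time-weighted energy estimates are standard; see Hoff [H]. The gain of summability in (11) is in the spirit of the gain for the Navier–Stokes bilinear term studied by Cannone and Planchon [CP]. No result of these papers is assumed.

## 2. Classical tools and the constant-coefficient problem

Besides the Sobolev, Besov, Gagliardo–Nirenberg and Rellich embeddings, we use the following facts.

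**Rearrangements** [BS]. The norm $[\cdot]_r$ has the Fatou property, and time translations are continuous for it. Also

$$\|f\|_{L^r_{t,x}}\lesssim[f]_r,\qquad\int_0^\infty t^{1/r-1}\|f(t)\|_r\,dt\le[f]_r,\qquad (hk)^*(2t)\le h^*(t)k^*(t).\tag{5}$$

**Two operators.** The operator $g\mapsto\Delta\int_0^te^{(t-\tau)\Delta}g(\tau)\,d\tau$ is bounded on $L^s(\mathbb R_+;L^r)$ for $1<r,s<\infty$ [L, Theorem 7.3]. Convolution on $\mathbb R$ with $|t|^{1/s-1/\sigma-1}$ maps $L^s$ to $L^\sigma$ for $1<s<\sigma<\infty$ (Hardy–Littlewood–Sobolev). Real interpolation between distinct Lebesgue–Bochner spaces gives Lorentz spaces [T, §1.18.6]. So the first operator is bounded for $[\cdot]_r$, and the second maps $L^{s,1}$ to $L^{\sigma,1}$.

**The semigroup.** We have $e^{tL}=e^{t\Delta}\mathcal P+e^{\nu t\Delta}\mathcal Q$. We normalize the Besov norms by their heat characterization [BCD, Theorem 2.34], so that

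$$\|a\|_{B_r}=\int_0^\infty t^{1/r-1}\big(\|e^{tL}\mathcal PLa\|_r+\|e^{tL}\mathcal QLa\|_r\big)\,dt.\tag{6}$$

For $z\in L^2$ and $1<r\le s<\infty$, the Calderón–Zygmund and heat kernel bounds give

$$\|Lz\|_r\approx\|\nabla^2z\|_r+\nu\|\nabla\operatorname{div}z\|_r,\quad \|Le^{tL}g\|_r\lesssim t^{-1}\|g\|_r,\quad\|e^{tL}g\|_s\lesssim t^{-\frac d2(\frac1r-\frac1s)}\|g\|_r.\tag{7}$$

**Characteristics.** A field $v\in L^1_{loc}(\mathbb R_+;W^{1,\infty})$ has a bi-Lipschitz flow $\xi$. For $\rho_0\in L^\infty$, the problem $\rho_t+\operatorname{div}(\rho v)=0$, $\rho(0)=\rho_0$ has exactly one solution in $L^\infty_{loc}(\mathbb R_+;L^\infty)$; see for instance [DL, §II]. It is weak-star continuous, and

$$\rho(t,\xi(t,y))=\frac{\rho_0(y)}{\det D\xi(t,y)}=\rho_0(y)\exp\Big(-\int_0^t\operatorname{div}v(s,\xi(s,y))\,ds\Big).\tag{8}$$

**Method of continuity** [GT, Theorem 5.2]. Let $T_\theta=(1-\theta)T_0+\theta T_1$ be bounded operators between Banach spaces, with $\|u\|\le C\|T_\theta u\|$ for all $\theta\in[0,1]$. If $T_0$ is onto, so is $T_1$.

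**Schauder–Tychonoff theorem** [R, Theorem 5.28]. A continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point.

**Lemma 3.** *Let $1<r<\infty$ and $\|z(t)\|_2=O(1+t)$.*

1. *If $z_t-Lz=g$ and $z(0)=a$, then $W_r(z)\lesssim\|a\|_{B_r}+[g]_r$.*
2. *If $W_r(z)<\infty$, then $z\in C_b(\mathbb R_+;B_r)$ and $\sup_t\|z\|_{B_r}\lesssim W_r(z)$.*
3. *If $z\in L^\infty(\mathbb R_+;L^2)$, then $\sup_t\|z\|_2+[z]_q+\|\nabla z\|_{L^2_{t,x}}\lesssim W_p(z)$.*

*Proof.* 1. Use Duhamel's formula. The bracket in (6) is nonincreasing in $t$, so $[Le^{tL}a]_r\le\|a\|_{B_r}$. Apply the bound for the first operator above to $\mathcal Pg$ and, after rescaling time by $\nu$, to $\mathcal Qg$. This bounds $[Lz]_r$. Conclude by (7) and $z_t=Lz+g$.

2\. Put $h(t)=\|(z_t+Lz)(t)\|_r$. Differentiating $e^{sL}z(t+s)$ in $s$ gives

$$z(t)=e^{SL}z(t+S)-\int_0^Se^{sL}(z_t+Lz)(t+s)\,ds.\tag{9}$$

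By (7), $Le^{SL}z(t+S)\to0$ in $L^4$ as $S\to\infty$. So (5)–(7) yield

$$\|z(t)\|_{B_r}\lesssim\int_0^\infty\!\!\int_0^\infty\frac{\tau^{1/r-1}}{\tau+s}\,h(t+s)\,d\tau\,ds\lesssim\int_0^\infty s^{1/r-1}h(t+s)\,ds\lesssim W_r(z).$$

Applying this to $z(\cdot+\delta)-z$ gives continuity.

3\. The $L^2$ bound follows from part 2. Take $r=p$ in (9). Now $e^{SL}z(t+S)\to0$ in $L^q$, and $\frac d2(\frac1p-\frac1q)=1-\frac1p+\frac1q$. Therefore

$$\|z(t)\|_q\lesssim\int_0^\infty s^{1/p-1/q-1}h(t+s)\,ds.$$

The bound for the second operator gives $[z]_q\lesssim W_p(z)$. Finally, $\|\nabla z\|_2^2\le\|z\|_q\|\Delta z\|_p$. ∎

Hölder's inequality in time also gives

$$\|z(t)-z(0)\|_r\lesssim t^{1-1/r}W_r(z).\tag{10}$$

Let $I=\{4/3\}$ if $d=2$, and $I=\{10/7,5/2\}$ if $d=3$. Put

$$X(u)=\sum_{r\in I}W_r(u),\qquad Y(u)=W_q(tu).$$

Let $\mathcal E$ be the space of $u\in L^\infty(\mathbb R_+;L^2)$ with finite norm $X(u)+Y(u)$. Let $\mathcal D$ be the Banach space of data $(a,f)$, with $a\in L^2$, normed by $\sum_{r\in I}(\|a\|_{B_r}+[f]_r)+[tf]_q$. Then

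$$T_0u=(u(0),\,u_t-Lu)$$

*is an isomorphism from $\mathcal E$ onto $\mathcal D$.* In particular, $\mathcal E$ is a Banach space.

Indeed, $T_0$ is bounded by Lemma 3, since $tu_t=(tu)_t-u$. Conversely, the Duhamel solution with data $(a,f)$ lies in $L^\infty(\mathbb R_+;L^2)$, by (5) and $\|e^{tL}g\|_2\lesssim t^{1/p-1}\|g\|_p$. Lemma 3 bounds first $X(u)$, then $[u]_q$, and then $Y(u)$, because $tu$ has source $u+tf$ and initial value $0$.

## 3. Three inequalities

In §§3–5 we take $d=2$. Put $Z(v)=\operatorname{ess\,sup}_t\,t^{1/4}\|v(t)\|_4$.

**Lemma 4.** *For $u,v\in\mathcal E$,*

$$[v\cdot\nabla u]_{4/3}\lesssim X(v)^{1/3}\,\|v\|_{L^4_{t,x}}^{2/3}\,\|\nabla u\|_{L^2_{t,x}},\tag{11}$$

$$[t\,v\cdot\nabla u]_4\lesssim Z(v)\,X(u)^{1/4}\,Y(u)^{3/4},\tag{12}$$

$$\int_0^\infty\big(\|\nabla u\|_\infty+\nu\|\operatorname{div}u\|_\infty\big)dt+\Big(\int_0^\infty t\|\nabla u\|_\infty^2\,dt\Big)^{1/2}\lesssim X(u)+Y(u).\tag{13}$$

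*Proof.* Let $h=\|v\|_4$ and $k=\|\nabla u\|_2$. By (5),

$$[v\cdot\nabla u]_{4/3}\lesssim\int_0^\infty t^{-1/4}h^*k^*\,dt=\int_0^\infty(t^{-3/4}h^*)^{1/3}\,(h^*)^{2/3}\,k^*\,dt.$$

Hölder's inequality with exponents $3,6,2$, together with $[v]_4\lesssim X(v)$, gives (11).

The inequality $\|\nabla u\|_\infty\lesssim\|u\|_4^{1/4}\|\nabla^2u\|_4^{3/4}$ gives

$$\|t\,v\cdot\nabla u\|_4\lesssim Z(v)\,\|u\|_4^{1/4}\,\|t\nabla^2u\|_4^{3/4}.$$

Rearranging and applying Hölder's inequality gives (12).

Finally, apply $\|z\|_\infty^2\lesssim\|\nabla z\|_{4/3}\|\nabla z\|_4$ to $\nabla u$ and to $\nu\operatorname{div}u$. By (7),

$$\|\nabla u\|_\infty+\nu\|\operatorname{div}u\|_\infty\lesssim\|Lu\|_{4/3}^{1/2}\|Lu\|_4^{1/2}\le t^{-1/4}\|Lu\|_{4/3}+t^{-3/4}\|tLu\|_4 .$$

The first inequality also gives $t\|\nabla u\|_\infty^2\lesssim\|Lu\|_{4/3}\|tLu\|_4$. Integrating both bounds and using (5) proves (13). ∎

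## 4. The linearized problem

**Proposition 5.** *There are absolute constants $c\in(0,\frac14)$ and $C_0$ with the following property. Let $v\in\mathcal E$ with $Z(v)<\infty$, and suppose that the density (8) satisfies $|\rho-1|\le2c$. Then for every $u_0\in B_{4/3}$ the problem*

$$\rho(u_t+v\cdot\nabla u)=Lu,\qquad u(0)=u_0\tag{14}$$

*has exactly one solution $u\in\mathcal E$. With $E,N$ as in Theorem 1,*

$$\begin{aligned}
&\text{(a)}&\|u\|_{L^4_{t,x}}&\le C_0E,\\
&\text{(b)}&Z(u)&\le C_0E\exp\big(C_0\|v\|^4_{L^4_{t,x}}\big),\\
&\text{(c)}&X(u)&\le C_0\big(N+E\,\|v\|_{L^4_{t,x}}^{2/3}X(v)^{1/3}\big),\\
&\text{(d)}&Y(u)&\le C_0\big(1+Z(v)^4\big)X(u).
\end{aligned}$$

Formula (8) applies to $v\in\mathcal E$ by (13) and $\|v\|_\infty\lesssim\|v\|_2+\|\nabla v\|_\infty$.

*Proof.* For $\theta\in[0,1]$, put $\sigma=1-\theta+\theta\rho$ and $m=\theta\rho v$. Then $|\sigma-1|\le2c$, and mass is still conserved: $\sigma_t+\operatorname{div}m=0$. The operators

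$$T_\theta u=(u(0),\ \sigma u_t+m\cdot\nabla u-Lu)$$

are affine in $\theta$. They are bounded from $\mathcal E$ to $\mathcal D$ by Lemmas 3 and 4. Let $u\in\mathcal E$ and $T_\theta u=(a,f)$, and set

$$E_1=\|a\|_2+[f]_{4/3}+[tf]_4,\qquad J(t)=\|\nabla u\|_2^2+(\nu-1)\|\operatorname{div}u\|_2^2 .$$

(a) We have $|u|^2\in C_b(\mathbb R_+;L^1)$, $\partial_t|u|^2\in L^1_{t,x}$, $\nabla|u|^2\in L^{4/3}_{t,x}$ and $m\in L^4_{t,x}$. After cutoff and mollification, we may therefore test the mass equation with $|u|^2$. This gives

$$\frac12\int\sigma|u|^2(t)\,dx+\int_0^tJ=\frac12\int\sigma(0)|a|^2\,dx+\int_0^t\!\!\int f\cdot u .$$

Let $H^2=\sup_t\|u\|_2^2+\int_0^\infty J$. Ladyzhenskaya's inequality $\|z\|_4^2\lesssim\|z\|_2\|\nabla z\|_2$ gives $\|u\|_{L^4_{t,x}}\lesssim H$. Thus $H^2\lesssim E_1^2+E_1H$, and

$$\|u\|_{L^4_{t,x}}\lesssim H\lesssim E_1.$$

(b) Since $\|\sqrt t\,g\|^2_{L^2_{t,x}}\le\|g\|_{L^{4/3}_{t,x}}\|tg\|_{L^4_{t,x}}$, we have $\|\sqrt t f\|_{L^2_{t,x}}\lesssim E_1$ and $\sqrt t\,u_t,\sqrt t\,\nabla^2u\in L^2_{t,x}$. So $J$ is locally absolutely continuous on $(0,\infty)$, with $J'=-2\int Lu\cdot u_t$. Inserting $u_t=(Lu+f-m\cdot\nabla u)/\sigma$ gives

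$$J'+\tfrac12\|Lu\|_2^2\le2\|f-m\cdot\nabla u\|_2^2\lesssim\|f\|_2^2+\|v\|_4^2\,J^{1/2}\|Lu\|_2 .$$

By Young's inequality,

$$(tJ)'\le J+Ct\|f\|_2^2+C\|v\|_4^4\,tJ.$$

As $J$ is integrable, $\liminf_{t\to0}tJ=0$. Gronwall's lemma gives $tJ\lesssim E_1^2\exp(C\|v\|_{L^4_{t,x}}^4)$. Since $t\|u\|_4^4\lesssim\|u\|_2^2\,tJ$, we obtain

$$Z(u)\lesssim E_1\exp\big(C\|v\|^4_{L^4_{t,x}}\big).$$

(c) Apply Lemma 3(1) to $u_t-Lu=(1-\sigma)u_t-m\cdot\nabla u+f$. For small $c$, the first term on the right is absorbed. By (11) and $H\lesssim E_1$,

$$X(u)\lesssim\|a\|_{B_{4/3}}+[f]_{4/3}+E_1\|v\|_{L^4_{t,x}}^{2/3}X(v)^{1/3}.$$

(d) The field $w=tu$ satisfies $w(0)=0$ and

$$w_t-Lw=(1-\sigma)w_t+\sigma u-t\,m\cdot\nabla u+tf.$$

Lemma 3 and (12) give

$$Y(u)\lesssim cY(u)+X(u)+Z(v)X(u)^{1/4}Y(u)^{3/4}+[tf]_4 .$$

For small $c$, Young's inequality yields $Y(u)\lesssim(1+Z(v)^4)X(u)+[tf]_4$.

For fixed $v$, the last two steps show that $\|u\|_{\mathcal E}\le C(v)\|T_\theta u\|_{\mathcal D}$, uniformly in $\theta$. By the method of continuity, $T_1$ is an isomorphism. Taking $\theta=1$ and $(a,f)=(u_0,0)$ proves the proposition. ∎

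## 5. Existence in Theorem 1

**An invariant set.** Following (a)–(d) in order, put

$$R_1=C_0E,\quad R_2=C_0Ee^{C_0R_1^4},\quad R_3=2C_0N+(2C_0E)^{3/2}R_1,\quad R_4=C_0(1+R_2^4)R_3 .$$

The choice of $R_3$ ensures that $C_0(N+ER_1^{2/3}R_3^{1/3})\le R_3$. Since $E\lesssim N$,

$$R_3\lesssim N+E^{5/2},\qquad R_3+R_4\le C_1Ne^{C_1E^4}\tag{15}$$

for an absolute constant $C_1$. Define

$$K=\{v\in\mathcal E:\ \|v\|_{L^4_{t,x}}\le R_1,\ Z(v)\le R_2,\ X(v)\le R_3,\ Y(v)\le R_4\}.$$

This set is convex and contains $0$. If the constant in (2) is large enough, then (13) and (15) give

$$\int_0^\infty\|\operatorname{div}v\|_\infty\,dt\le\log(1+c/2)\qquad\text{for all }v\in K.\tag{16}$$

By (8), the density $\rho_v$ transported by $v$ satisfies $|\rho_v-1|\le(1+c)(1+c/2)-1<2c$. So Proposition 5 applies. Let $\Phi(v)$ be the solution of (14). By (a)–(d), $\Phi(K)\subset K$.

**Compactness.** Give $K$ the topology of $L^2_{loc}(\mathbb R_+\times\mathbb R^d)$. By Lemma 3, on each bounded cylinder $K$ is bounded in the space-time Sobolev space $W^{1,p}$ and in $L^q$, where $q>2$. By Rellich's theorem, $K$ is relatively compact.

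It is also closed. The bounds on $\|v\|_{L^4_{t,x}}$, $Z(v)$ and $\sup_t\|v\|_2$ pass to limits by Fatou's lemma. A closed ball for $[\cdot]_r$ is convex, bounded and, by the Fatou property, closed in the reflexive space $L^r_{t,x}$. It is therefore weakly compact there. Hence the bounds on $X$ and $Y$ pass to limits too.

**Continuity.** Let $v_n\to v$ in $K$. Every subsequence has a further subsequence along which $u_n=\Phi(v_n)$ converges to some $u\in K$, and $\rho_n=\rho_{v_n}$ converges weak-star to some $\rho$. Testing the mass equation with $u_n\cdot\varphi$, for $\varphi\in C_c^\infty$, puts (14) in conservative form:

$$\partial_t\rho_n+\operatorname{div}(\rho_nv_n)=0,\qquad\partial_t(\rho_nu_n)+\operatorname{div}(\rho_nv_n\otimes u_n)=Lu_n .$$

Both equations pass to the limit, the first with its initial value, because $u_n$ and $v_n$ converge strongly in $L^2_{loc}$. Thus $\rho=\rho_v$. The same test converts the second limit equation back to the form (14), and (10) with $r=p$ gives $u(0)=u_0$. By uniqueness for (14), $u=\Phi(v)$. So $\Phi$ is continuous.

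**Conclusion.** The Schauder–Tychonoff theorem gives $u\in K$ with $\Phi(u)=u$. Then $(\rho_u,u)$ solves (1). The stated regularity and the bounds (3) and (4) follow from (8), Lemma 3, (13) and (15). ∎

*Remark.* The right side of (3) cannot be replaced by $C\|u_0\|_{\dot B^{1/2}_{4/3,1}}$ with $C$ absolute, even as a bound for $[u_t]_{4/3}$ alone. Fix $\nu$ and a nonzero $\varphi\in C_c^\infty$, and take $u_0=\delta\nabla\varphi$. Then $X(u)=O(\delta)$. By (1), (7) and (11), $X(u)\lesssim[u_t]_{4/3}+X(u)^2$. For small $\delta$, Lemma 3 gives $[u_t]_{4/3}\gtrsim X(u)\gtrsim N=\nu^{1/4}\|u_0\|_{\dot B^{1/2}_{4/3,1}}$, and $\nu$ is arbitrarily large.

## 6. Uniqueness

The argument is the same for $d=2$ and $d=3$. Let $(\rho,u)$ be the constructed solution, and let $(\tilde\rho,\tilde u)$ be any solution with the same data. Fix $T<\infty$. In this section constants may depend on $T$, on $\nu$ and on both solutions.

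Let $\xi$ be the flow of $u$, and put $U(t,y)=u(t,\xi(t,y))$ and $F=D\xi$. Define $\tilde U$ and $\tilde F$ likewise. On $[0,T]$, both $F$ and $\tilde F$ take values in a compact set of matrices with positive determinant. By (8), both densities are bounded below. By Lemma 3 and the chain rule, on $(0,T)\times\mathbb R^d$ we have

$$U\in L^q,\qquad DU\in L^2,\qquad U_t=(Lu/\rho)\circ\xi\in L^p,$$

and the same holds for $\tilde U$.

Test the momentum equation with $\varphi\circ\xi^{-1}$, where $\varphi\in H^1\subset L^q$, and use (8). For almost every $t$ and all such $\varphi$,

$$\int\rho_0\,U_t\cdot\varphi\,dy+\int A_F(DU,D\varphi)\,dy=0,$$

where

$$A_F(P,Q)=\det F\,\Big(PF^{-1}:QF^{-1}+(\nu-1)\operatorname{tr}(PF^{-1})\operatorname{tr}(QF^{-1})\Big).$$

On our compact set of matrices, $A_F$ is Lipschitz in $F$, and $A_F(P,P)\ge\alpha|P|^2$ for some $\alpha>0$.

Subtract the identities for the two solutions and take $\varphi=V(t)$, where $V=\tilde U-U$. Since $p$ and $q$ are conjugate, $\int\rho_0|V|^2$ is absolutely continuous, and

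$$\frac d{dt}\int\rho_0|V|^2\,dy+2\alpha\|DV\|_2^2\le C\|\nabla u\|_\infty\|\tilde F-F\|_2\|DV\|_2 .$$

Now $\tilde F-F=\int_0^tDV$, so $\|\tilde F-F\|_2^2\le t\int_0^t\|DV\|_2^2$. By Young's inequality, the function

$$G(t)=\int\rho_0|V|^2\,dy+\alpha\int_0^t\|DV\|_2^2\,ds$$

satisfies $G'\le Ct\|\nabla u\|_\infty^2\,G$ and $G(0)=0$. The coefficient is integrable by (13), so $V=0$. Since $\xi=y+\int_0^tU$, the two flows agree. Hence so do the velocities and, by (8), the densities. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

**Scaling.** Replace $(\rho,u)$ by $(\rho,\lambda u)(\lambda^2t,\lambda x)$. This multiplies the $B_r$ norm and $W_r(u)$ by $\lambda^{3-5/r}$, which is $\lambda^{-1/2}$ for $r=10/7$ and $\lambda$ for $r=5/2$. It multiplies $Y(u)$ by $\lambda^{-1/2}$, and it preserves $\varepsilon$ and $\int\|\nabla u\|_\infty\,dt$. We may therefore assume that

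$$\|u_0\|_{B_{10/7}}=\|u_0\|_{B_{5/2}}=\varepsilon.$$

It suffices to prove (13) for $d=3$ and to construct a solution with $\|u\|_{\mathcal E}\lesssim\varepsilon$ and the stated density bound. Scaling back and applying Lemma 3 then gives each estimate of the theorem.

**Inequality (13).** By Gagliardo–Nirenberg and (7),

$$\|\nabla u\|_\infty\lesssim\|\Delta u\|_{5/2}^{1/3}\|\Delta u\|_{10/3}^{2/3}\le t^{-3/5}\|\Delta u\|_{5/2}+t^{-7/10}\|t\Delta u\|_{10/3}.$$

So $\int\|\nabla u\|_\infty\,dt\lesssim\|u\|_{\mathcal E}$ by (5). Also

$$\int t^2\|\nabla u\|_\infty^3\,dt\lesssim\int\|\Delta u\|_{5/2}\|t\Delta u\|_{10/3}^2\,dt\lesssim\|u\|_{\mathcal E}^3.$$

The Cauchy–Schwarz inequality now gives $\int t\|\nabla u\|_\infty^2\,dt\lesssim\|u\|_{\mathcal E}^2$.

**Convection.** Let $u,v\in\mathcal E$. Lemma 3 and the embedding $B_{5/2}\subset L^\infty$ give $\|v(t)\|_2+\|v(t)\|_\infty\lesssim\|v\|_{\mathcal E}$. Inequality (10), applied to $tv$, gives $\|v(t)\|_q\lesssim t^{-3/10}\|v\|_{\mathcal E}$. Hence

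$$\|v(t)\|_3+t^{1/20}\|v(t)\|_q\lesssim\|v\|_{\mathcal E}\qquad(t>0).$$

The Sobolev and Gagliardo–Nirenberg inequalities give

$$\|v\cdot\nabla u\|_r\lesssim\|v\|_3\|\nabla^2u\|_r\quad(r\in I),\qquad\|t\,v\cdot\nabla u\|_q\lesssim t^{1/20}\|v\|_q\,\|u\|_q^{1/20}\|t\nabla^2u\|_q^{19/20}.$$

Therefore $\|(0,v\cdot\nabla u)\|_{\mathcal D}\lesssim\|v\|_{\mathcal E}\|u\|_{\mathcal E}$.

**Fixed point.** Let $K=\{v\in\mathcal E:\|v\|_{\mathcal E}\le4\|T_0^{-1}\|\varepsilon\}$. If $\varepsilon\le c/C$ with $C$ large, then (13) gives (16). Thus $|\rho_v-1|\le\frac32c+\frac12c^2<2c$ for $v\in K$. The operator

$$u\mapsto\big(u(0),\ \rho_v(u_t+v\cdot\nabla u)-\Delta u\big)$$

differs from $T_0$ by $O(c+\varepsilon)$ in norm. For small $c$, a Neumann series inverts it, and the inverse has norm at most $2\|T_0^{-1}\|$. Since $\|(u_0,0)\|_{\mathcal D}=2\varepsilon$, problem (14) again defines a map $\Phi:K\to K$. The compactness and continuity arguments of §5 give a fixed point, and §6 gives uniqueness. ∎
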